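\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\title[Navier--Stokes--Fourier system with thermal noise]{\LARGE A short solution theory for the incompressible Navier--Stokes--Fourier system with thermal noise}
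\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Gess, Sauerbrey and Wu on the incompressible Navier--Stokes--Fourier system with thermal noise: global existence of admissible weak martingale solutions, local existence of strong solutions, and weak-strong uniqueness. The hypotheses and the notions of solution are unchanged. The main device is to write the singular source term as a supremum of linear functions. Weak solutions then arise as a single Galerkin limit, in place of three successive limits, without hyperviscosity and without a Skorokhod representation. The sign of the temperature variable, the gradient regularity and the lower bound on the source measure all follow from one closed family of linear inequalities.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the \emph{incompressible Navier--Stokes--Fourier system with thermal noise} on $\T^3=\R^3/\Z^3$,
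\begin{equation}\label{eq:original}
\begin{split}
\partial_tu&=\nabla\cdot(\nabla_{\sym}u)-\Pi\nabla\cdot(u\otimes u)-\Pi\nabla\cdot(\sqrt{\vt}\circ\xi_F),\qquad\nabla\cdot u=0,\\
\partial_t\vt&=\Delta\vt-\nabla\cdot(u\vt)+|\nabla_\sym u|^2-\nabla\cdot(\vt\circ\xi_G)-\sqrt\vt\,\nabla u:\circ\,\xi_F .
\end{split}
\end{equation}
Here $u$ is the \emph{velocity}, $\vt$ the \emph{temperature}, $\Pi$ the Helmholtz projection and $\nabla_\sym u$ the symmetric part of $\nabla u$. The noises are white in time and correlated in space.

Gess, Sauerbrey and Wu \cite{GSW} discovered that \eqref{eq:original} should be posed for $z=(u,\psi)$ with $\psi=\sqrt{2\vt}$. The noise then becomes linear and the total energy becomes $\frac12\|z\|_{L^2}^2$. Apart from convection, the only nonlinearity is the source term
\[
\frac{|Dz|^2}{\psi},\qquad Dz:=(\nabla_\sym u,\nabla\psi)\in\R^{3\times3}\times\R^3\cong\R^{12}.
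\]
Their three main results, all of which are reproved here, are:
\begin{enumerate}[(A)]
\item\label{item_a} Globally admissible weak martingale solutions exist for all data of finite energy: Theorem \ref{thm:weak}.
\item\label{item_b} Strong solutions exist locally for regular data: Theorem \ref{thm:strong}.
\item\label{item_c} The two kinds of solution agree while the strong one exists: Theorem \ref{thm:WS}.
\end{enumerate}
Most of the work in \cite{GSW} is caused by three difficulties.
\begin{enumerate}[(i)]
\item The source is singular at $\psi=0$, and Galerkin projections do not preserve positivity. In \cite{GSW}, the function $1/\psi$ is regularized, and a hyperviscosity and a repulsive term are added. Three limits are then taken in succession.
\item Stochastic compactness is needed in each of these limits. It is carried out with the Skorokhod--Jakubowski theorem, and the stochastic integrals are recovered from their covariations.
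\item A weak solution has little regularity and may jump in time. In \cite{GSW}, its product with a strong solution is expanded at each point after mollification, and then integrated by means of Riemann sums.
\end{enumerate}
We deal with them as follows.
\begin{enumerate}[(i)]
\item We start from the duality formula
\begin{equation}\label{eq:dual}
\sup_{\xi\in\R^{12}}\bigl(2\xi\cdot p-|\xi|^2r\bigr)=
\begin{cases}|p|^2/r,&r\ge0,\\ \infty,&r<0,\end{cases}
\end{equation}
where $|p|^2/0$ means $\infty$ if $p\neq0$ and $0$ if $p=0$. Restricting $\xi$ to a ball gives a Lipschitz source which is defined for both signs of $\psi$, respects the energy inequality, and penalizes negative values. One Galerkin limit suffices.
\item The inequalities $q\ge2\xi\cdot Dz-|\xi|^2\psi$ for the source measure $q$ are linear, so they pass to any distributional limit. We therefore only need to follow $z$, $q$ and the Brownian motions. These lie in a Polish space, where Prokhorov's theorem is enough.
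\item With Fej\'er means, the regularized pairing of two solutions is a finite sum of products of real semimartingales. The noise operators are skew-symmetric, and leave behind only two commutators, both of which tend to zero.
\end{enumerate}
The rest of the introduction fixes the setting, outlines the proofs and discusses earlier work.

\subsection{The noise and the It\^o formulation}
Let $\xi_F=\sum_{n\in\Z^3}f_n\dot B_n$ and $\xi_G=\sum_{n\in\Z^3}g_n\dot W_n$. The $W_n$ are standard Brownian motions in $\R^3$, the $B_n$ are symmetric matrix-valued Brownian motions with $\E[B_n^{ij}(1)B_n^{kl}(1)]=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$, and all are independent. The following is in force throughout.

\begin{assumption}[Noise coefficients]\label{ass}
We have $f_n,g_n\in C^1(\T^3)$ and $\sum_nf_n\nabla f_n=\sum_ng_n\nabla g_n=0$, and
\[
F_1=\sum_nf_n^2,\qquad F_2=\sum_n|\nabla f_n|^2,\qquad G_1=\sum_ng_n^2,\qquad G_2=\sum_n|\nabla g_n|^2
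\]
are finite constants.
\end{assumption}

As in \cite{GSW}, all results are stated for the It\^o form of the transformed system, which is
\begin{equation}\label{eq:system}
\begin{split}
\d u&=\Bigl[\bigl(\tfrac12+\tfrac{F_1}4\bigr)\Delta u-\Pi\nabla\cdot(u\otimes u)\Bigr]\d t-\tfrac1{\sqrt2}\sum_n\Pi\nabla\cdot(\psi f_n\,\d B_n),\qquad\nabla\cdot u=0,\\
\d\psi&=\Bigl[\bigl(1+\tfrac{F_1+G_1}2\bigr)\Delta\psi-\bigl(\tfrac{F_2}2+\tfrac{G_2}8\bigr)\psi-\nabla\cdot(u\psi)+\frac{|Dz|^2}\psi\Bigr]\d t\\
&\qquad-\sum_n\bigl(g_n\nabla\psi+\tfrac12\psi\nabla g_n\bigr)\cdot\d W_n-\tfrac1{\sqrt2}\sum_nf_n\nabla u:\d B_n.
\end{split}
\end{equation}
Let $H$ be the space of all $(u,\psi)\in L^2(\T^3;\R^3\times\R)$ with $\nabla\cdot u=0$. We write $\langle\cdot,\cdot\rangle$ for the $L^2(\T^3)$ pairing and its extensions by duality, and $\|\cdot\|$ for the $L^2(\T^3)$ norm. The linear drift in \eqref{eq:system} is
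\[
Lz=\Bigl(\bigl(\tfrac12+\tfrac{F_1}4\bigr)\Delta u,\ \bigl(1+\tfrac{F_1+G_1}2\bigr)\Delta\psi-\bigl(\tfrac{F_2}2+\tfrac{G_2}8\bigr)\psi\Bigr).
\]
Choose an orthonormal basis $E_1,\dots,E_6$ of the symmetric matrices. The relations $B_n=\sqrt2\sum_{a\le6}E_a\beta_{n,a}$ and $W_n^i=\beta_{n,6+i}$ identify the noise with a family $\beta=(\beta_k)$ of independent real standard Brownian motions, indexed by $k\in\mathcal I=\Z^3\times\{1,\dots,9\}$. The noise term in \eqref{eq:system} is then $\sum_kS_kz\,\d\beta_k$, where for $a\le6$ and $i\le3$
\[
S_{n,a}z=-\bigl(\Pi(E_a\nabla(f_n\psi)),\ f_nE_a:\nabla u\bigr),\qquad
S_{n,6+i}z=-\bigl(0,\ g_n\partial_i\psi+\tfrac12\psi\partial_ig_n\bigr).
\]

\subsection{Weak and strong solutions}
Fix $T>0$. A \emph{stochastic basis} is a probability space with a filtration $\F$ satisfying the usual conditions, together with $\F$-Brownian motions $\beta$ as above. Let $\M_+$ be the set of finite non-negative measures on $[0,T]\times\T^3$, and put
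\[
b(z,\zeta)=\langle z,L\zeta+(u\cdot\nabla)\zeta\rangle .
\]
If the source in \eqref{eq:system} is replaced by $q\in\M_+$, testing with a smooth $\zeta=(\vp,\eta)\in H$ gives
\begin{equation}\label{eq:I}
\langle z_t,\zeta\rangle=\langle z_0,\zeta\rangle+\int_0^tb(z,\zeta)\,\d s+\int_{[0,t]\times\T^3}\eta\,\d q-\sum_k\int_0^t\langle z,S_k\zeta\rangle\,\d\beta_k .
\end{equation}
We denote the right-hand side by $X^\zeta_t$. Testing with an $H$-valued $\zeta=(\vp,\eta)\in C_c^\infty([0,T)\times\T^3;\R^4)$ gives
\begin{equation}\label{eq:W}
\langle z_0,\zeta_0\rangle+\int_0^T\bigl(\langle z,\partial_t\zeta\rangle+b(z,\zeta)\bigr)\d t+\int\eta\,\d q=\sum_k\int_0^T\langle z,S_k\zeta\rangle\,\d\beta_k .
\end{equation}

\begin{definition}[Globally admissible weak martingale solution]\label{def:weak}
Let $z_0=(u_0,\psi_0)\in H$ with $\psi_0\ge0$. A \emph{weak martingale solution} to \eqref{eq:system} is a stochastic basis together with progressively measurable $z=(u,\psi)\in L^\infty(0,T;H)$ and $q\in\M_+$, where $u$ is adapted and weakly continuous in $L^2$, such that:
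\begin{enumerate}[(i)]
\item\label{w1} Almost surely, $\nabla z\in L^{7/5}([0,T]\times\T^3)$.
\item\label{w2} Almost surely, $\psi\ge0$ a.e., and $q\ge|Dz|^2/\psi$ as measures.
\item\label{w3} For each smooth $\zeta=(\vp,0)\in H$, almost surely \eqref{eq:I} holds for all $t\in[0,T]$.
\item\label{w4} For each $\zeta=(0,\eta)$ with $\eta\in C_c^\infty([0,T)\times\T^3)$, almost surely \eqref{eq:W} holds.
\end{enumerate}
It is \emph{globally admissible} if, almost surely, $\|z_t\|\le\|z_0\|$ for a.e.\ $t\in[0,T]$.
\end{definition}

\begin{definition}[Local strong solution]\label{def:strong}
Let a stochastic basis and a stopping time $\tau>0$ be given. A \emph{local strong solution} to \eqref{eq:system} up to $\tau$ is a continuous adapted process $Z=(V,\Phi)\colon[0,\tau)\to H\cap C^1$ for which there are strictly increasing stopping times $\tau_j\nearrow\tau$ such that, for every $j$:
\begin{enumerate}[(i)]
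\item Almost surely, $\inf_{[0,\tau_j]\times\T^3}\Phi>0$.
\item For each smooth $\zeta\in H$, almost surely \eqref{eq:I} holds for all $t\le\tau_j$, with $Z$ and $(|DZ|^2/\Phi)\,\d x\,\d t$ in place of $z$ and $q$.
\end{enumerate}
\end{definition}

\begin{remark}
These are \cite[Definitions 1.3 and 1.5]{GSW}, with all spatial derivatives moved to the test function. As there, progressive measurability of $(z,q)$ means that its integrals against continuous functions over $[0,t]\times\T^3$ are $\F_t$-measurable. In stochastic integrals we use the predictable representative $\lim_NN\int_{(t-1/N)_+}^tz_s\,\d s$ of $z$, set to zero where the limit does not exist.
\end{remark}

\subsection{Strategy of the proofs}
Each theorem is stated at the start of its own section.

\medskip\noindent\textbf{\eqref{item_a} Weak existence: Theorem \ref{thm:weak}.}
We solve a Galerkin system in which the supremum \eqref{eq:dual} is truncated. Its energy does not increase, and testing with a constant bounds the mass of its source. These two facts control the tails of the space-time Fourier series, which gives tightness in $L^2_{t,x}$. Under any limit law, the coordinate process is a solution. Properties \eqref{w1} and \eqref{w2} come from the deterministic Lemma \ref{lem:linear}, applied after the limit.

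\medskip\noindent\textbf{\eqref{item_b} Strong existence: Theorem \ref{thm:strong}.}
The linear part is coercive in $H^3$, and near the initial value the nonlinearity is Lipschitz from $H^3$ to $H^2$. After one projection onto a small ball, the classical theorem on monotone equations applies.

\medskip\noindent\textbf{\eqref{item_c} Weak-strong uniqueness: Theorem \ref{thm:WS}.}
We prove one formula for $\langle z_t,Z_t\rangle$. For $z=Z$ it is conservation of energy. For a weak solution $z$, its non-convective terms have a sign by \eqref{eq:dual} with $\xi=DZ/\Phi$.

\subsection{Relation to the literature}\mbox{}

\medskip\noindent\textbf{The system with thermal noise.}
The closest work is \cite{GSW}. We take from it the variable $\psi$, the definitions and the theorems. The energy and mass estimates, the interpolation leading to the exponent $7/5$, the relative energy with its cancellation of the noise, and the commutator estimate in $H^3$ are also ideas of \cite{GSW}. They are proved again below, and no result of \cite{GSW} is used. Our contribution is the one-step construction in \eqref{item_a} and the shorter justification of the product formula in \eqref{item_c}. The proof of \eqref{item_b} is a streamlined form of theirs.

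\medskip\noindent\textbf{Heat-conducting fluids.}
Relaxing the thermal equation to an inequality and compensating with the total energy goes back to the theory of Feireisl and Novotn\'y \cite{FN09}, who also proved weak-strong uniqueness \cite{FN12}. See \cite{GP} for deterministic incompressible fluids, and \cite{BF} for a stochastically forced compressible system. Families of inequalities that are stable under weak limits also underlie energy-variational solutions, which Gess and Lasarzik \cite{GL} brought to stochastic fluid equations.

\medskip\noindent\textbf{Methods.}
Formula \eqref{eq:dual} is familiar from the work of Benamou and Brenier \cite{BB}, and its use for measures belongs to the theory of Goffman and Serrin \cite{GS}. Bounding the dual variable is a standard Lipschitz regularization in convex analysis. Compactness through Fourier analysis in time is due to J.-L.~Lions, see \cite[Chapter III]{Temam}. Martingale solutions of the Navier--Stokes equations were obtained from Galerkin schemes in \cite{Ben,FG}, and working on the canonical space follows \cite{SV}. Passing to the limit in It\^o integrals by regularizing the integrand in time is the idea of \cite{Ben} and \cite[Lemma 2.1]{DGT}. Besides textbook analysis and stochastic calculus, we use only the existence theorem of Krylov and Rozovskii \cite{KR}, recalled as Proposition \ref{prop:KR}.

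\subsection{Notation}
Let $H_m\subset H$ consist of the trigonometric polynomials with frequencies $|\kappa|\le m$, and let $P_m$ be the orthogonal projection of $L^2(\T^3;\R^4)$ onto $H_m$. Let $\B$ be an orthonormal basis of $H$ made of constants, sine waves and cosine waves, each of the form $(\vp,0)$ or $(0,\eta)$.

We write $J_N$ for convolution with the product Fej\'er kernel. This operator is symmetric, commutes with derivatives, has finite rank and is diagonal in $\B$. On each of $C^1$, $L^2$, $W^{1,1}$ and $L^1(\T^3;\ell^2)$, the $J_N$ are contractions which converge strongly to the identity. Constants $C$ may depend on $T$, the initial data and the noise coefficients, but not on approximation parameters unless indicated.

\section{Properties of the noise and of the relaxed equation}
We begin with the algebra of the noise. It is convenient to compare the nonlocal operators $S_k$ with the local, $\ell^2$-valued operator
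\[
Rz=\bigl(\nabla(f_n\psi),\ f_n\nabla_\sym u,\ g_n\nabla\psi+\tfrac12\psi\nabla g_n\bigr)_{n\in\Z^3}.
\]
For $z=(u,\psi)$ and $Z=(V,\Phi)$, Assumption \ref{ass} gives the pointwise identity
\begin{equation}\label{eq:R}
Rz\cdot RZ=F_1\nabla_\sym u:\nabla_\sym V+(F_1+G_1)\nabla\psi\cdot\nabla\Phi+\bigl(F_2+\tfrac{G_2}4\bigr)\psi\Phi .
\end{equation}
In particular, $|Rz|\le C(|z|+|\nabla z|)$.

\begin{lemma}[Structure of the noise]\label{lem:noise}
Let $z,Z\in H\cap H^1$, and let $J$ be the identity or some $J_N$. Then
\begin{align}
\langle S_kz,Z\rangle&=-\langle z,S_kZ\rangle,\label{eq:skew}\\
\sum_k\langle JS_kz,S_kZ\rangle&=\langle JRz,RZ\rangle,\label{eq:SR}\\
\langle Lz,Z\rangle&=-\langle Dz,DZ\rangle-\tfrac12\langle Rz,RZ\rangle.\label{eq:LR}
\end{align}
Consequently,
\begin{equation}\label{eq:balance}
\sum_k\|S_kz\|^2\le C\|z\|_{H^1}^2,\qquad 2\langle Lz,z\rangle+\sum_k\|S_kz\|^2=-2\|Dz\|^2\le-\|\nabla z\|^2 .
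\end{equation}
\end{lemma}

\begin{proof}
Integration by parts yields the antisymmetric expressions
\[
\langle S_{n,a}z,Z\rangle=\int f_nE_a:(\psi\nabla V-\Phi\nabla u)\,\d x,\qquad
\langle S_{n,6+i}z,Z\rangle=\frac12\int g_n(\psi\partial_i\Phi-\Phi\partial_i\psi)\,\d x,
\]
which proves \eqref{eq:skew}. In \eqref{eq:SR}, the scalar components of the $S_k$ produce the second and third entries of $R$, because $(E_a)$ is an orthonormal basis. For the velocity components, note that at frequency $\kappa\ne0$ the projection $\Pi$ acts as the orthogonal projection $\Pi_\kappa$ onto the plane $\kappa^\perp$. A unit vector $v$ in this plane satisfies
\[
\sum_a(v\cdot E_a\kappa)^2=\bigl|\tfrac12(v\otimes\kappa+\kappa\otimes v)\bigr|^2=\tfrac12|\kappa|^2 .
\]
Hence $\sum_a|\Pi_\kappa E_a\kappa|^2=|\kappa|^2$. By Parseval's identity the velocity components therefore contribute $\sum_n\langle J\nabla(f_n\psi),\nabla(f_n\Phi)\rangle$, as required. Finally, $\langle\nabla_\sym u,\nabla_\sym V\rangle=\frac12\langle\nabla u,\nabla V\rangle$ for divergence-free fields. Together with \eqref{eq:R}, this gives \eqref{eq:LR} and \eqref{eq:balance}.
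\end{proof}

The next lemma is deterministic. It reduces the first two requirements of Definition \ref{def:weak} to linear conditions.

\begin{lemma}[Linear description of the source]\label{lem:linear}
Let $z=(u,\psi)\in L^\infty(0,T;H)$ and $q\in\M_+$. Suppose that, for every $\xi\in\Q^{12}$,
\begin{equation}\label{eq:linear}
q\ge2\xi\cdot Dz-|\xi|^2\psi\qquad\text{in }\mathscr D'((0,T)\times\T^3).
\end{equation}
Then $\nabla z\in L^{7/5}([0,T]\times\T^3)$, $\psi\ge0$ a.e., and $q\ge|Dz|^2/\psi$.
\end{lemma}

\begin{proof}
Non-negative distributions are measures, so \eqref{eq:linear} shows that $Dz$ is a locally finite vector measure. Split \eqref{eq:linear} into its singular and absolutely continuous parts. The singular parts satisfy $q^s\ge2\xi\cdot(Dz)^s$ for all $\xi\in\Q^{12}$, which forces $(Dz)^s=0$. Thus $Dz$ is a function, and the density $q^a\in L^1$ of $q$ satisfies
\[
q^a\ge\sup_{\xi\in\Q^{12}}\bigl(2\xi\cdot Dz-|\xi|^2\psi\bigr)\qquad\text{a.e.}
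\]
By \eqref{eq:dual}, we obtain $\psi\ge0$ and $|Dz|^2/\psi\le q^a$ almost everywhere.

The chain rule now gives $|\nabla\sqrt{1+\psi}|^2\le q^a$. So $\sqrt{1+\psi}\in L^2(0,T;H^1)\subset L^2(0,T;L^6)$, and hence $\psi\in L^1(0,T;L^3)$. H\"older's and Young's inequalities give
\[
\int_{\T^3}\psi^{7/3}\,\d x\le\|\psi\|_{L^3}\|\psi\|^{4/3},\qquad|Dz|^{7/5}\le(q^a\psi)^{7/10}\le q^a+\psi^{7/3},
\]
so that $Dz\in L^{7/5}([0,T]\times\T^3)$. Since $\nabla u=2\nabla\Delta^{-1}\nabla\cdot\nabla_\sym u$, the Calder\'on--Zygmund inequality gives the same for $\nabla u$.
\end{proof}

\begin{lemma}[Removing the test function in time]\label{lem:time}
Let $z\in L^\infty(0,T;H)$ and $q\in\M_+$ be progressively measurable, and let $e\in\B$. Suppose that \eqref{eq:W} holds a.s.\ for $\zeta=\chi e$, for each $\chi\in C_c^\infty([0,T))$. Then, almost surely, $\langle z_t,e\rangle=X_t^e$ for a.e.\ $t\in[0,T]$.
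\end{lemma}

\begin{proof}
Integrate $\int_0^T\chi'X^e\,\d t$ by parts and compare with \eqref{eq:W}. This gives $\int_0^T\chi'(t)\,(X^e_t-\langle z_t,e\rangle)\,\d t=0$ almost surely. Every function in $C_c^\infty((0,T))$ is such a derivative $\chi'$, and countably many of them are dense in $L^1(0,T)$.
\end{proof}

\section{Weak-strong uniqueness}
The following contains \cite[Theorem 3.1]{GSW}.

\begin{theorem}[Weak-strong uniqueness]\label{thm:WS}
Let $(z,q)$ be a globally admissible weak martingale solution to \eqref{eq:system}. Let $Z=(V,\Phi)$ be a local strong solution up to $\tau$ on the same stochastic basis. Then almost surely, for a.e.\ $t<T\wedge\tau$,
\[
\|z_t-Z_t\|^2\le\|z_0-Z_0\|^2\exp\Bigl(\int_0^t\bigl(2\|\nabla_\sym V\|_{L^\infty}+\|\nabla\Phi\|_{L^\infty}\bigr)\d s\Bigr).
\]
In particular, $z=Z$ holds $\P\otimes\d t$-a.e.\ on $\{z_0=Z_0\}\times[0,T\wedge\tau)$.
\end{theorem}

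Fix $j$ and put $\sigma=T\wedge\tau_j$, with $\tau_j$ as in Definition \ref{def:strong}.

\begin{lemma}[Product formula]\label{lem:product}
Let $Z$ be as above. Let $(z,q)$ be progressively measurable, with $z\in L^\infty(0,\sigma;H)\cap L^1(0,\sigma;W^{1,1})$ and $q\in\M_+$ almost surely. Suppose that \eqref{eq:I} holds a.s.\ for all $\zeta\in\B$ and a.e.\ $t\le\sigma$, with an $\F_0$-measurable $z_0\in H$. Then almost surely, for a.e.\ $t\le\sigma$,
\begin{equation}\label{eq:product}
\begin{split}
\langle z_t,Z_t\rangle-\langle z_0,Z_0\rangle&=\int_{[0,t]\times\T^3}\Phi\,\d q-\int_0^t\!\!\int_{\T^3}\Bigl(2Dz\cdot DZ-\frac\psi\Phi|DZ|^2\Bigr)\d x\,\d s\\
&\qquad+\int_0^t\bigl\langle z-Z,((u-V)\cdot\nabla)Z\bigr\rangle\,\d s .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1 (A finite sum of products).}
Write $J=J_N$ and $Je=\mu_ee$ for $e\in\B$. For a.e.\ $t\le\sigma$, the pairing $\langle z_t,JZ_t\rangle$ equals the finite sum $\sum_e\mu_eX^e_t\langle Z_t,e\rangle$. Here $Y=\langle Z,e\rangle$ is a continuous It\^o process. The process $X^e$ is a continuous It\^o process plus an adapted right-continuous process $A$ of bounded variation, with $A_{0-}=0$. For the latter, $A_tY_t=\int_0^tA\,\d Y+\int_{[0,t]}Y\,\d A$. In integrals against $\d Y$ we may replace $X^e$ by $\langle z,e\rangle$, since the two agree at almost every time.

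The covariations add up to the time integral of
\[
\sum_{e,k}\mu_e\langle z,S_ke\rangle\langle Z,S_ke\rangle=\langle JRz,RZ\rangle .
\]
This identity follows from \eqref{eq:skew} and \eqref{eq:SR} if $z\in H\cap H^1$, and extends to $z\in H\cap W^{1,1}$ by density. By \eqref{eq:LR}, the linear drifts add up to
\[
\langle z,LJZ\rangle+\langle Z,LJz\rangle=2\langle LJz,Z\rangle=-2\langle DJz,DZ\rangle-\langle RJz,RZ\rangle .
\]
Also $\langle Z,(V\cdot\nabla)Jz\rangle=-\langle Jz,(V\cdot\nabla)Z\rangle$. It\^o's product rule and \eqref{eq:skew} therefore give
\begin{align*}
\langle z_t,JZ_t\rangle-\langle z_0,JZ_0\rangle
&=\int_{[0,t]\times\T^3}J\Phi\,\d q-\int_0^t\Bigl(2\langle DJz,DZ\rangle-\Bigl\langle J\psi,\frac{|DZ|^2}\Phi\Bigr\rangle\Bigr)\d s\\
&\quad+\int_0^t\bigl(\langle z,(u\cdot\nabla)JZ\rangle-\langle Jz,(V\cdot\nabla)Z\rangle\bigr)\d s\\
&\quad+\int_0^t\langle JRz-RJz,RZ\rangle\,\d s+\sum_k\int_0^t\langle z,JS_kZ-S_kJZ\rangle\,\d\beta_k .
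\end{align*}

\textit{Step 2 (The limit $N\to\infty$).}
Almost surely, $JZ_s\to Z_s$ in $C^1$ for every $s\le\sigma$, and $Jz_s\to z_s$ in $L^2$ for a.e.\ $s\le\sigma$, both boundedly. Moreover, $Jz\to z$ in $L^1(0,\sigma;W^{1,1})$. Hence $JRz$ and $RJz$ both tend to $Rz$ in $L^1([0,\sigma]\times\T^3;\ell^2)$. As $RZ$ is bounded, the first integral in the last line tends to zero. For the second, \eqref{eq:balance} gives
\[
\sum_k\langle z,JS_kZ-S_kJZ\rangle^2\le C\|Jz-z\|^2\|Z\|_{H^1}^2+C\|z\|^2\|Z-JZ\|_{H^1}^2 .
\]
Its quadratic variation thus tends to zero almost surely, so it tends to zero in probability, uniformly on $[0,\sigma]$. All other terms converge pathwise by dominated convergence. This proves \eqref{eq:product}, because $\nabla\cdot(u-V)=0$ implies $\langle Z,((u-V)\cdot\nabla)Z\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WS}]
First apply Lemma \ref{lem:product} with $z=Z$ and $q=\mathbf 1_{[0,\sigma]}|DZ|^2/\Phi$. The right-hand side of \eqref{eq:product} vanishes, so $\|Z_t\|=\|Z_0\|$.

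By Lemma \ref{lem:time}, we may also apply Lemma \ref{lem:product} to the weak solution. Formula \eqref{eq:dual} with $\xi=DZ/\Phi$ shows that
\[
\Phi\,q\ge\Phi\frac{|Dz|^2}\psi\ge2Dz\cdot DZ-\frac\psi\Phi|DZ|^2 .
\]
Hence the first line on the right of \eqref{eq:product} is non-negative. Expanding the square and using $\|z_t\|\le\|z_0\|$, we find for a.e.\ $t\le\sigma$ that
\begin{align*}
\|z_t-Z_t\|^2&\le\|z_0-Z_0\|^2-2\int_0^t\bigl\langle z-Z,((u-V)\cdot\nabla)Z\bigr\rangle\,\d s\\
&\le\|z_0-Z_0\|^2+\int_0^t\bigl(2\|\nabla_\sym V\|_{L^\infty}+\|\nabla\Phi\|_{L^\infty}\bigr)\|z-Z\|^2\,\d s .
\end{align*}
Now apply Gr\"onwall's lemma and let $j\to\infty$.
\end{proof}

\section{Global existence of weak solutions}
In this section we prove \cite[Theorem 4.1]{GSW}.

\begin{theorem}[Global weak existence]\label{thm:weak}
For every $z_0=(u_0,\psi_0)\in H$ with $\psi_0\ge0$, the system \eqref{eq:system} has a globally admissible weak martingale solution with initial value $z_0$.
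\end{theorem}

\subsection{The Galerkin scheme}
For $\lambda>0$ and $(p,r)\in\R^{12}\times\R$, let
\[
Q_\lambda(p,r)=\max_{|\xi|\le\lambda}\bigl(2\xi\cdot p-|\xi|^2r\bigr).
\]
This function is non-negative and Lipschitz, and for all real $r$ it satisfies
\begin{equation}\label{eq:Q}
rQ_\lambda(p,r)\le|p|^2,\qquad\qquad Q_\lambda(p,r)\ge\frac{|p|^2}{1+|r|}\quad\text{if }|p|\le\lambda .
\end{equation}
Indeed, $rQ_\lambda(p,r)=|p|^2-|p-r\xi|^2$ for a maximizer $\xi$, and the second bound follows by choosing $\xi=p/(1+|r|)$.

Since $H_m$ has finite dimension, we can fix numbers $\lambda_m\ge m$ such that $\|Dy\|_{L^\infty}\le\lambda_m$ whenever $y\in H_m$ and $\|y\|\le\|z_0\|$. On any stochastic basis, consider the following equation for $z_m=(u_m,\psi_m)\in H_m$:
\begin{equation}\label{eq:galerkin}
\begin{split}
\d z_m&=P_m\bigl[Lz_m-(u_m\cdot\nabla)z_m+(0,q_m)\bigr]\d t+\sum_kP_mS_kz_m\,\d\beta_k,\\
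q_m&=Q_{\lambda_m}(Dz_m,\psi_m),\qquad z_m(0)=P_mz_0 .
\end{split}
\end{equation}
No sign is claimed for $\psi_m$. We identify $q_m$ with the measure $q_m\,\d x\,\d t$.

\begin{lemma}[Energy and mass]\label{lem:galerkin}
Equation \eqref{eq:galerkin} has a global solution, and
\begin{equation}\label{eq:bounds}
\sup_t\|z_m(t)\|\le\|z_0\|\quad\text{a.s.},\qquad\E\Bigl(\int_0^T\!\!\int_{\T^3}q_m\,\d x\,\d t\Bigr)^2\le C .
\end{equation}
\end{lemma}

\begin{proof}
The drift is locally Lipschitz, and the noise coefficient is linear and Hilbert--Schmidt by \eqref{eq:balance}. So a local solution exists. In It\^o's formula for $\|z_m\|^2$, the convective term vanishes, and so does the martingale by \eqref{eq:skew}. Since $P_m$ is a contraction, \eqref{eq:balance} and \eqref{eq:Q} give
\[
\frac{\d}{\d t}\|z_m\|^2=2\langle Lz_m,z_m\rangle+\sum_k\|P_mS_kz_m\|^2+2\langle\psi_m,q_m\rangle\le2\int_{\T^3}\bigl(\psi_mq_m-|Dz_m|^2\bigr)\d x\le0 .
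\]
Thus the solution is global and the first bound holds. For $\zeta=(\vp,\eta)\in C^\infty([0,T];H_m)$, the product rule gives
\begin{equation}\label{eq:tested}
\langle z_m(T),\zeta_T\rangle=\langle z_0,\zeta_0\rangle+\int_0^T\bigl(\langle z_m,\partial_t\zeta\rangle+b(z_m,\zeta)\bigr)\d t+\int\eta\,\d q_m-\sum_k\int_0^T\langle z_m,S_k\zeta\rangle\,\d\beta_k .
\end{equation}
Take $\zeta=(0,1)$. By the first bound and the It\^o isometry, every term other than the mass of $q_m$ is bounded in mean square. Hence so is the mass.
\end{proof}

\subsection{Tightness}
Let $\mathbb K$ be the closed set of all $y\in L^2(0,T;H)$ with $\|y_t\|\le\|z_0\|$ for a.e.\ $t$, in the norm topology. Equip $\M_+$ with the topology of weak convergence, and $C([0,\infty))$ with that of locally uniform convergence. Then
\[
\Omega=\mathbb K\times\M_+\times C([0,\infty))^{\mathcal I}
\]
is a Polish space. Let $\P_m$ be the law of $(z_m,q_m,\beta)$ on $\Omega$.

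\begin{lemma}\label{lem:tight}
The sequence $(\P_m)$ is tight.
\end{lemma}

\begin{proof}
The law of $\beta$ is fixed. The laws of $q_m$ are tight by \eqref{eq:bounds}, because sets of bounded mass are relatively compact in $\M_+$. It remains to treat $z_m$.

\textit{High frequencies in space.} By \eqref{eq:Q} and the choice of $\lambda_m$, we have $|Dz_m|^2\le(1+|\psi_m|)q_m$. At each time, H\"older's inequality gives
\[
\|Dz_m\|_{L^{4/3}}^2\le(1+\|z_0\|)\,\|q_m\|_{L^1}.
\]
Since $u_m$ is divergence-free, $|\kappa|\,|\widehat{z_m}(\kappa)|\le|\widehat{Dz_m}(\kappa)|$. The Cauchy--Schwarz and Hausdorff--Young inequalities then yield, for $K\ge1$,
\begin{equation}\label{eq:space}
\|z_m-P_Kz_m\|^2\le\Bigl(\sum_{|\kappa|>K}|\kappa|^{-4}\Bigr)^{1/2}\|\widehat{Dz_m}\|_{\ell^4}^2\le CK^{-1/2}\|q_m\|_{L^1}.
\end{equation}

\textit{High frequencies in time.} For $e\in\B\cap H_m$ and $j\ge1$, take $\zeta=\sin(\pi jt/T)\,e$ in \eqref{eq:tested}. By \eqref{eq:bounds}, all terms except the one containing $\partial_t\zeta$ are bounded in mean square, uniformly in $j$ and $m$. Therefore
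\begin{equation}\label{eq:timefreq}
\E\Bigl|\int_0^T\langle z_m,e\rangle\cos(\pi jt/T)\,\d t\Bigr|^2\le C_e\,j^{-2}.
\end{equation}
For $e\in\B\setminus H_m$ the left-hand side is zero.

The functions $\cos(\pi jt/T)\,e$, with $j\ge0$ and $e\in\B$, form an orthogonal basis of $L^2(0,T;H)$. Project $z_m$ onto the span of those with $j\le N$ and $e\in H_K$. By \eqref{eq:bounds}, \eqref{eq:space} and \eqref{eq:timefreq}, the mean square error is at most $CK^{-1/2}+C_K/N$. Choosing first $K$ and then $N$, we obtain finite rank projections $\pi_l$ such that
\[
\Gamma(y)=\sum_{l\ge1}2^l\|y-\pi_ly\|_{L^2(0,T;H)}^2\qquad\text{satisfies}\qquad\sup_m\E\,\Gamma(z_m)\le1 .
\]
The sublevel sets of $\Gamma$ in $\mathbb K$ are closed and totally bounded, hence compact. Markov's inequality completes the proof.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
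By Prokhorov's theorem, a subsequence of $(\P_m)$ converges weakly to a law $\P$. From now on $(z,q,\beta)$ denotes the coordinates of $\Omega$, and $\E_m$ and $\E$ denote expectation under $\P_m$ and $\P$. We show that the coordinates form a solution under $\P$. Global admissibility is built into $\mathbb K$.

\textit{Step 1 (The stochastic basis).}
For $t\ge0$, let $\F^0_t$ be generated by the continuous map
\[
\rho_t(z,q,\beta)=\bigl(\mathbf 1_{[0,t]}z,\ (t-s)_+\,q(\d s,\d x),\ \beta_{\cdot\wedge t}\bigr)\in\Omega .
\]
It records $z$ and $\beta$ up to time $t$, and $q$ strictly before time $t$. Let $\F$ be the usual augmentation of this filtration under $\P$. By right-continuity of $\F$, the pair $(z,q)$ is progressively measurable.

Under each $\P_m$, the variable $\rho_t$ is independent of $\beta_{t+\cdot}-\beta_t$. Both are continuous functions on $\Omega$, so they remain independent under $\P$. The law of $\beta$ is also unchanged. Thus the $\beta_k$ are independent Brownian motions with respect to $\F^0$, and by continuity of their paths also with respect to $\F$.

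\textit{Step 2 (Sign, regularity and the source measure).}
For fixed $\xi$, the inequality \eqref{eq:linear} defines a closed subset of $\Omega$. By the definition of $q_m$, this set has $\P_m$-measure one as soon as $\lambda_m\ge|\xi|$. It therefore has $\P$-measure one. We intersect over $\xi\in\Q^{12}$ and apply Lemma \ref{lem:linear}. This gives \eqref{w1} and \eqref{w2} of Definition \ref{def:weak}.

\textit{Step 3 (The equation).}
Fix $K$ and $\zeta\in C_c^\infty([0,T);H_K)$. The left-hand side of \eqref{eq:W} is a continuous function $\Lambda$ on $\Omega$. The integrand on the right, $G=(\langle z,S_k\zeta\rangle)_k$, is a bounded continuous function from $\Omega$ to $\mathcal G=L^2(0,T;\ell^2(\mathcal I))$.

Enumerate $\mathcal I$ and divide $[0,T]$ into $N$ equal intervals. Let $\Theta_N\colon\mathcal G\to\mathcal G$ keep only the first $N$ coordinates and replace them, on each interval, by their averages over the preceding interval (by zero on the first). These operators are contractions. They converge strongly to the identity, as one checks on continuous functions with finitely many non-zero coordinates. The process $\Theta_NG$ is elementary and adapted, and the finite sum
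\[
I_N=\sum_k\int_0^T(\Theta_NG)_k\,\d\beta_k
\]
is a continuous function on $\Omega$. For $m\ge K$, \eqref{eq:tested} and the It\^o isometry give
\[
\E_m\bigl[1\wedge|\Lambda-I_N|^2\bigr]\le\E_m\|G-\Theta_NG\|_{\mathcal G}^2 .
\]
Both integrands are bounded and continuous, so the same inequality holds under $\P$. There its right-hand side tends to zero as $N\to\infty$, by dominated convergence. Hence $I_N\to\Lambda$ in probability. By Step 1 and the It\^o isometry, also $I_N\to\sum_k\int_0^TG_k\,\d\beta_k$ in $L^2(\P)$. This proves \eqref{eq:W} for $\zeta$.

\textit{Step 4 (Conclusion).}
Let $\B_u$ consist of the elements of $\B$ of the form $(\vp,0)$. For $e\in\B_u$, the process $X^e$ is continuous and adapted. By Step 3 and Lemma \ref{lem:time}, it equals $\langle z,e\rangle$ at almost every time. So, almost surely, $\sum_{e\in\B_u}|X_t^e|^2\le\|z_0\|^2$ for a.e.\ $t$, and then for all $t\in[0,T]$ by continuity of the partial sums. Thus
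\[
(u_t,0):=\sum_{e\in\B_u}X^e_t\,e
\]
defines a weakly continuous adapted representative of $u$. It satisfies \eqref{eq:I} for all $t\in[0,T]$ and all $\zeta\in\B_u$.

We now have \eqref{w3} and \eqref{w4} for test functions that are trigonometric polynomials in $x$. For a general smooth test function $\zeta$, the functions $P_K\zeta$ converge to $\zeta$ uniformly with all derivatives. The deterministic terms then converge pathwise, and the stochastic integrals converge uniformly in time, in mean square. Hence \eqref{w3} and \eqref{w4} hold in full.
\end{proof}

\section{Local existence of strong solutions}
It remains to prove \cite[Theorem 5.1]{GSW}.

\begin{theorem}[Local strong existence]\label{thm:strong}
Let $Z_0=(V_0,\Phi_0)\in H\cap H^3$ with $\inf\Phi_0>0$, and suppose that $(f_n),(g_n)\in C^4(\T^3;\ell^2)$. Then, on every stochastic basis, \eqref{eq:system} has a local strong solution with initial value $Z_0$, up to an almost surely positive stopping time.
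\end{theorem}

We use the following special case of the classical theorem on monotone equations \cite{KR}. It is \cite[Theorem 4.2.4]{LR} with exponent $\alpha=2$, whose coercivity hypothesis follows by taking $y'=0$ below.

\begin{proposition}[Krylov--Rozovskii]\label{prop:KR}
Let $\Vb\subset\Hb\subset\Vb^*$ be a Gelfand triple of separable Hilbert spaces, with pairing $(\cdot,\cdot)$. Let $A\colon\Vb\to\Vb^*$ be Lipschitz, and let $S_k\colon\Vb\to\Hb$ be linear with $\sum_k\|S_kw\|_\Hb^2\le C\|w\|_\Vb^2$. Suppose that for some $c>0$, all $y,y'\in\Vb$ and $w=y-y'$,
\begin{equation}\label{eq:monotone}
2(Ay-Ay',w)+\sum_k\|S_kw\|_\Hb^2\le C\|w\|_\Hb^2-c\|w\|_\Vb^2 .
\end{equation}
Then for each $Z_0\in\Hb$ there is a continuous adapted $\Hb$-valued process $Z$, with paths in $L^2(0,T;\Vb)$, such that $Z_t=Z_0+\int_0^tAZ\,\d s+\sum_k\int_0^tS_kZ\,\d\beta_k$ in $\Vb^*$ for all $t\le T$, almost surely.
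\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take $\Hb=H\cap H^3$ with the inner product $(y,w)=\sum_{|\alpha|\le3}\langle\partial^\alpha y,\partial^\alpha w\rangle$, and $\Vb=H\cap H^4$. Then $\Vb^*$ is identified with $H\cap H^2$, and $\Hb\subset C^1$.

\textit{Step 1 (The linear part).}
Let $w\in\Vb$ and $|\alpha|\le3$. The projection $\Pi$ commutes with derivatives and is a contraction on $L^2$. Up to this projection, Leibniz's rule writes $\partial^\alpha S_kw-S_k\partial^\alpha w$ as a sum of products of a derivative of $f_n$ or $g_n$ of order at most four with a derivative of $w$ of order at most three. Hence
\[
\sum_k\|\partial^\alpha S_kw-S_k\partial^\alpha w\|^2\le C\|w\|_\Hb^2 .
\]
Apply \eqref{eq:balance} to $\partial^\alpha w$ and sum over $\alpha$. With the Cauchy--Schwarz inequality, this gives $\sum_k\|S_kw\|_\Hb^2\le C\|w\|_\Vb^2$ and
\begin{equation}\label{eq:coercive}
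2(Lw,w)+\sum_k\|S_kw\|_\Hb^2\le-\sum_{|\alpha|\le3}\|\nabla\partial^\alpha w\|^2+C\|w\|_\Vb\|w\|_\Hb .
\end{equation}

\textit{Step 2 (The nonlinear part).}
Choose $r\in(0,T)$ so small that $\Phi\ge\frac12\inf\Phi_0$ for all $Z=(V,\Phi)$ in the closed ball $\mathbb B\subset\Hb$ of radius $r$ about $Z_0$. By the chain rule, $1/\Phi$ is bounded in $H^2$ on $\mathbb B$. Since $H^2(\T^3)$ is an algebra and $1/\Phi-1/\Phi'=(\Phi'-\Phi)/(\Phi\Phi')$, the map $Z\mapsto1/\Phi$ is also Lipschitz from $\mathbb B$ to $H^2$. The maps $Z\mapsto Z$ and $Z\mapsto\nabla Z$ are bounded and Lipschitz as well. By the algebra property again,
\[
\mathcal N(Z)=\Bigl(-\Pi(V\cdot\nabla)V,\ \frac{|DZ|^2}\Phi-V\cdot\nabla\Phi\Bigr)
\]
is Lipschitz from $\mathbb B$ to $\Vb^*$.

\textit{Step 3 (Conclusion).}
The nearest point projection $\pi_{\mathbb B}\colon\Hb\to\mathbb B$ is $1$-Lipschitz. So $A=L+\mathcal N\circ\pi_{\mathbb B}$ is Lipschitz from $\Vb$ to $\Vb^*$, and its nonlinear part contributes at most $C\|w\|_\Vb\|w\|_\Hb$ to the left of \eqref{eq:monotone}. Thus \eqref{eq:monotone} follows from \eqref{eq:coercive} and Young's inequality. Let $Z$ be the process given by Proposition \ref{prop:KR}.

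Let $\tau$ and $\tau_j$ be the first times at which the continuous process $t+\|Z_t-Z_0\|_\Hb$ reaches $r$ and $(1-2^{-j})r$, respectively. Then $0<\tau_j<\tau_{j+1}$ and $\tau_j\nearrow\tau\le r$. Up to time $\tau$, the process $Z$ stays in $\mathbb B$. There it is continuous in $C^1$, its component $\Phi$ is at least $\frac12\inf\Phi_0$, and $AZ=LZ+\mathcal N(Z)$. Pairing its equation in $L^2$ with a smooth $\zeta\in H$ and using \eqref{eq:skew} gives \eqref{eq:I}, as required by Definition \ref{def:strong}.
\end{proof}

\end{document}
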